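\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\maxload}{\mathrm{MaxLoad}}
\newcommand{\poss}{\mathrm{Poisson}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\def\P{{\mathbb P}}

\begin{document}
\title{The exact maximum load of balanced allocation via thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the two-thinning model, $m$ balls arrive one by one and each is offered a uniformly random bin out of $n$. An overseer either accepts the offer or sends the ball to a fresh random bin. The goal is to minimize the final maximum load, measured from the average $m/n$. For large $m$, Feldheim, Gurel-Gurevich and Li placed the optimum between $\Omega(\sqrt{\log n})$ and $(\log n)^{1/2+o(1)}$.

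We determine the optimum to within a single ball for every $m\ge n/\log n$, and exactly for all but a vanishing fraction of the values of $m$. It is given by an explicit recursion and is attained by a threshold strategy with a retry budget for each threshold.

We also evaluate the optimum up to $o(\sqrt{\log n})$ whenever $m\gg n\sqrt{\log n}$. At this precision it stops growing at $m=2n\log n/\log\log n$, and from then on it equals
$\sqrt{2\log n}\,\big(\tfrac12\log\log n-\log\log\log n+c_*+o(1)\big)$
for an explicit constant $c_*\approx0.93$.
\end{abstract}

\section{Introduction}

The \emph{two-thinning} model is a version of the balls-and-bins process in which every ball may be retried once. A ball first receives a uniformly random bin out of $n$, its \emph{primary allocation}. An overseer who knows the past may accept this bin. Otherwise the ball goes to its \emph{secondary allocation}, an independent uniform bin that the overseer has not seen. We ask how small the fullest bin can be made after a prescribed number $m$ of balls.

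\subsection{Main results}

The \emph{height} of a bin is the number of balls in it. For a strategy $f$, let $\maxload^f(m)$ be the largest height after $m$ balls, minus $m/n$. Throughout, $n$ is sufficiently large and $L=\log n$. ``With high probability'' means with probability $1-o(1)$ as $n\to\infty$, uniformly in $m$ and in the strategy.

Let $h(y)=y-1-\log y$ for $0<y\le1$, let $\theta:[0,\infty)\to(0,1]$ be its inverse, and put
\[
\rho(z)=z\,\theta(L/z),\qquad K_0=\lceil 10^4L\rceil .
\]
Thus $\rho(z)$ is the mean for which the Chernoff bound on $\P(\poss(\rho)\ge z)$ equals $1/n$. For an integer $2\le K\le K_0$, define
\begin{equation}\label{eq:intro}
V_0(s)=s,\qquad V_k(s)=\int_0^\infty e^{-y}\max\{V_{k-1}(s-y),\,-\rho(K+2-k)\}\,dy\quad(1\le k<K),
\end{equation}
and let $t_K$ be the unique zero of $V_{K-1}$. For $K>K_0$ put $t_K=t_{K_0}+K-K_0$. Finally, write
\[
\Delta_K=K-t_K,\qquad K_n(m)=\min\{K\ge2: nt_K\ge m\}.
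\]

\begin{thm}\label{thm:exact}
For every $m\ge n/\log n$ there are explicit integers $K^-\le K_n(m)\le K^+$, with $K^+-K^-\le1$, such that the following hold.
\begin{enumerate}
\item An explicit two-thinning strategy $f$ satisfies $\maxload^f(m)\le K^+-m/n$ with high probability.
\item Every two-thinning strategy $f$ satisfies $\maxload^f(m)\ge K^--m/n$ with high probability.
\item Among any $n$ consecutive values of $m$, all but $O(nL^{-1/20})$ have $K^-=K^+$.
\item If $m\ge nK_0$, then $K^\pm=\lceil m/n+\Delta_{K_0}+O(L^{-1/5})\rceil$.
\end{enumerate}
\end{thm}

The two values cannot be replaced by a single one for all $m$; see Remark~\ref{rmk:two}. To describe the size of the optimum, set
\[
Z=\frac{2L}{\log L},\qquad \kappa=\int_0^1\Big(\frac1{1-y}-\frac1{\sqrt{2h(y)}}\Big)dy\approx0.41 .
\]
For $t>0$, with $\bar t=\min\{t,Z\}$ and $q=\sqrt{1-\bar t/Z}$, let
\[
\Phi(t)=\sqrt{2L}\,\Big(\log\frac{\bar t}{\sqrt{2L}}+q-\log(1+q)+1-\kappa\Big).
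\]

\begin{thm}\label{thm:expansion}
If $m=\omega(n\sqrt{\log n})$, then $K^\pm-m/n=\Phi(m/n)+o(\sqrt{\log n})$. In particular, for all $m\ge 2n\log n/\log\log n$ the optimal maximum load is
\[
\sqrt{2\log n}\,\Big(\frac12\log\log n-\log\log\log n+1+\frac{\log2}2-\kappa+o(1)\Big).
\]
\end{thm}

\subsection{Discussion}

If the overseer sees both bins before deciding, we have the two-choice model of Azar, Broder, Karlin and Upfal \cite{ABKU}. There the maximum load is $\log_2\log n+O(1)$, and Berenbrink, Czumaj, Steger and V\"ocking \cite{BCSV} showed that this persists for any number of balls. Theorem~\ref{thm:exact} gives such an additive description for thinning.

Online thinning was studied as a means of reducing discrepancy by Dwivedi, Feldheim, Gurel-Gurevich and Ramdas \cite{DFGR}. For $m=\Theta(n)$, Feldheim and Gurel-Gurevich \cite{FG} found the optimal maximum load to be $(1+o(1))\sqrt{8\log n/\log\log n}$, and Feldheim and Li \cite{FL} extended this to several retries. Los and Sauerwald \cite{LS} proved a lower bound of $\Omega(\sqrt{\log n})$ at $m=\Theta(n\sqrt{\log n})$.

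The closest work is that of Feldheim, Gurel-Gurevich and Li \cite{FGL}. Their Theorem~1 gives the optimum up to a constant factor for $\Omega(n)\le m\le O(n\sqrt{\log n})$. For larger $m$ it gives the bounds $\Omega(\sqrt{\log n})$ and $(\log n)^{1/2+o(1)}$. Theorem~\ref{thm:exact} reduces the uncertainty in all of these ranges to at most one ball, and Theorem~\ref{thm:expansion} shows that the order $\sqrt{\log n}$ is not attainable once $m\gg n\sqrt{\log n}$. The paper \cite{FGL} also studies the all-time and the typical maximum loads, which we do not treat.

\subsection{Upper bound strategy and lower bound technique}

We fix a capacity $K$ and ask how many balls can be placed before some height exceeds $K$. The answer is close to $nt_K$.

\textbf{The lower bound.} As in \cite{FG,LS,FGL}, retries are dangerous because secondary allocations are not controlled. Once many bins have height $k$, only about $n\rho(K+2-k)$ further retries can be afforded. We use this constraint for all $k$ at once. For any strategy, the number of balls above a given height, minus the number of retries still to come, satisfies a differential inequality. This inequality can be compared with \eqref{eq:intro}. The argument is in the spirit of the differential equation method \cite{W} and of the mass transport inequalities of \cite{CDGP}.

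\textbf{The upper bound.} Our strategy spends each retry as late as these constraints allow, which essentially reverses the inequalities. It refines the multi-stage threshold strategy of \cite{FGL}. For large $m$ we begin, as they do, with their drift strategy.

\textbf{Matching the bounds.} The two bounds use slightly different retry budgets. We interpret \eqref{eq:intro} as a queue with scheduled arrivals and deduce from Pr\'ekopa's theorem that its final time is a convex function of the logarithms of the budgets. This shows that the difference between the bounds is negligible compared with $t_{K+1}-t_K$.

\subsection{Outline}

Section~\ref{sec:strat} defines the strategy and Section~\ref{sec:prelim} collects tools. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:asym} evaluates $\Delta_K$. Section~\ref{sec:sep} compares the two bounds and proves both theorems. The letters $c,C$ denote positive absolute constants that may change from line to line.

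\section{Strategies}\label{sec:strat}

\subsection{Two-thinning strategies}

A strategy accepts or rejects each primary allocation on the basis of that allocation, the past, and external randomness. A rejection is called a \emph{retry}. Primary and secondary allocations are both called \emph{samples}; given the past, each sample is uniform. We may read the secondary allocations from a pool of independent uniform entries generated in advance. At any stopping time, the unread entries are still independent and uniform.

\subsection{The budget strategy}

Put $A=(\log L)^2$, and define
\[
w_3=\rho(3),\qquad w_z=\rho(z)-\rho(z-1)\quad(z\ge4).
\]
For $2\le K\le K_0$ we write $N=K-1$ and $z_k=K+2-k$. For $\lambda\in\R$, let $b^{K,\lambda}\in\R^N$ have entries
\[
b_k^{K,\lambda}=w_{z_k}e^{\lambda/z_k}.
\]

\textbf{The $K$-budget strategy for $K\le K_0$.} Let $b=b^{K,-A}$. There are stages $k=1,\dots,N$. In stage $k$, a ball is retried exactly when its primary allocation has height at least $k$. The stage ends as soon as one of the following holds:
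\begin{itemize}
\item[(S1)] $\lfloor nb_k\rfloor$ retries have been made in this stage;
\item[(S2)] at least $L^8nb_k$ bins have height at least $k$.
\end{itemize}
After stage $N$, all primary allocations are accepted.

\textbf{The $K$-budget strategy for $K>K_0$.} We place the first $n(K-K_0+\lceil250\log L\rceil)$ balls by the $\frac15$-drift strategy of \cite{FGL}. We then subtract $K-K_0$ from all heights and run the $K_0$-budget strategy. Only the following property of the drift strategy is needed.

\begin{lem}[{\cite[Lemma 3.9 of the arXiv version]{FGL}}]\label{lem:drift}
Under the $\frac15$-drift strategy started from empty bins, the height $X_i$ of any bin after $m\ge400n$ balls satisfies $\P(|X_i-m/n|>y)\le8000e^{-y/25}$ for all $y>0$.
\end{lem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Poisson estimates}

We use the Poisson approximation of \cite[Theorem 5.10]{MU}. If $m$ balls are placed uniformly and independently, an event that is monotone in the heights has probability at most twice its probability under independent $\poss(m/n)$ heights.

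Let $\beta(z)=\log(z/\rho(z))$ and $H(z,r)=z\log(z/r)-z+r$, so that $H(z,\rho(z))=L$.

\begin{lem}\label{lem:rho}
The function $\beta$ is decreasing, $L/z\le\beta(z)\le1+L/z$, and $\beta(K_0+1)\le1/55$. For integers $3\le z\le K_0+1$ we have $\beta(z)\ge c$, $w_z\le1-c$, and
\begin{gather}
e^{-1-L/z}\le\rho(z)/z\le w_z\le(2+L/z)e^{-L/z},\qquad w_{z+1}\ge e^{L/(4z^2)}w_z,\label{eq:w}\\
H(z,\rho(z)e^{A/z})\le L-cA,\qquad H(z,\rho(z)e^{-A/z})\ge L+cA.\label{eq:H}
\end{gather}
\end{lem}

\begin{proof}
The claims on $\beta$ follow from $\beta-1+e^{-\beta}=L/z$, which also gives $-\beta'\ge L/z^2$. Since $\rho(z)/z$ increases, $w_z\ge\rho(z)/z$. Differentiating $H(z,\rho(z))=L$ gives
\[
\rho'=\frac{\beta}{e^\beta-1}\le(1+\beta)e^{-\beta}.
\]
The logarithm of $\beta/(e^\beta-1)$ has derivative at most $-1/2$ in $\beta$, so $(\log\rho')'\ge L/(2z^2)$. As $w_z=\int_{z-1}^z\rho'$, this proves the remaining claims on $w_z$ for $z\ge4$. For $z=3$ they follow from $e^{-1-L/z}\le\rho(z)/z\le e^{-L/z}$. Finally, for $\lambda\le L/2$ the derivative of $H(z,\rho(z)e^{\lambda/z})$ in $\lambda$ is $e^{\lambda/z-\beta}-1\le e^{-\beta/2}-1\le-c$. This gives \eqref{eq:H}.
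\end{proof}

Let $E_1,E_2,\dots$ be independent exponential variables of mean one, and let $\Gamma_\ell=E_1+\dots+E_\ell$. For $0<y<1$,
\begin{equation}\label{eq:gamma}
\P(\Gamma_\ell\le\ell y)\ge c\exp\big(-\ell h(y)-\sqrt{2\ell h(y)}\big).
\end{equation}
Indeed, change the mean of each $E_i$ to $y$. The event $\ell y-y\sqrt\ell\le\Gamma_\ell\le\ell y$ then has probability at least $c$. On it, the likelihood ratio is at least $\exp(-\ell h(y)-(1-y)\sqrt\ell)$, and $(1-y)^2\le2h(y)$.

\subsection{The recursion}\label{sec:rec}

Write $\cE g(s)=\int_0^\infty e^{-y}g(s-y)\,dy$. Given $b\in(0,\infty)^N$, let $R_k=b_k+\dots+b_N$ and $R_{N+1}=0$. Define
\[
\Pi_0(s)=s^+,\qquad \Pi_k=(\cE\Pi_{k-1}-b_k)^+,\qquad \tau_k=\max\{s:\Pi_k(s)=0\}.
\]
Set $\tau(b)=\tau_N$, $t(b)=\tau_N-R_1$ and $s_k=\tau_k-R_1$. The functions $V_0(s)=s$ and $V_k(s)=\cE\Pi_{k-1}(s+R_1)-R_k$ satisfy
\begin{equation}\label{eq:V}
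V_k=\cE\max\{V_{k-1},-R_k\},\qquad V_k'=\max\{V_{k-1},-R_k\}-V_k .
\end{equation}
By induction, for $k\ge1$ the function $V_k$ is convex, equals $-R_k$ on $(-\infty,s_{k-1}]$, and is strictly increasing afterwards. Moreover $V_k(s_k)=-R_{k+1}$ and $V_k(s)\le\max\{s,-R_k\}$. In particular, $t(b)$ is the unique zero of $V_N$, and $t_K=t(b^{K,0})$.

There is also a probabilistic description. Let $T_0=0$ and $T_k=\max\{T_{k-1}+E_k,\tau_k\}$. By induction,
\begin{equation}\label{eq:T}
\Pi_k(s)=\E(s-T_k)^+,\qquad b_k=\E(\tau_k-T_{k-1}-E_k)^+,\qquad \E T_k=k+b_1+\dots+b_k .
\end{equation}
Thus $b_k$ is the mean idle time of a single server whose customers arrive at the times $\tau_0=0,\tau_1,\tau_2,\dots$.

\begin{lem}\label{lem:rec}
\begin{enumerate}
\item[(a)] Both $t(b)$ and $\tau(b)$ are nondecreasing in each $b_k$. This remains true if entries other than $b_N$ are allowed to vanish.
\item[(b)] We have $0\le t(b)\le N$. If $b$ is the concatenation of $b'\in\R^k$ and $b''$, then $t(b')+t(b'')\le t(b)\le k+t(b'')$.
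\item[(c)] $\tau(b)$ is a convex function of $(\log b_1,\dots,\log b_N)$.
\item[(d)] $\tau(e^yb)\ge e^{y/(N+1)}\tau(b)$ for $y\ge0$.
\item[(e)] With $\mu_k=k-t(b_1,\dots,b_k)\ge0$, we have $\sum_k2b_k\mu_k\le N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{eq:V}, increasing the $R_k$ decreases $V_N$. Also $\tau(b)=t(b)+R_1$.

(b) By Jensen's inequality and $T_k\ge\tau_k$,
\[
(s-\E T_k)^+\le\Pi_k(s)\le(s-\tau_k)^+ .
\]
The recursion preserves order and commutes with translations. Hence $\tau_k+\tau(b'')\le\tau(b)\le\E T_k+\tau(b'')$, and we subtract $R_1$. The bound $t(b)\le N$ follows from $\tau_N\le\E T_N$. The bound $t(b)\ge0$ holds for $N=1$ because $\cE\Pi_0(s)\le s^+$, and then for all $N$ by superadditivity.

(c) For $x\in\R^N$, with $x_0=0$, put
\[
\cB_k(x)=\int_{\R_+^k}\Big(x_k-\max_{0\le j<k}(x_j+y_{j+1}+\dots+y_k)\Big)^+e^{-y_1-\dots-y_k}\,dy .
\]
By \eqref{eq:T} and induction, a positive vector $b$ equals $\cB(x)$ if and only if $x=(\tau_1,\dots,\tau_N)$. The integrand is log-concave in $(x,y)$. Marginals of log-concave functions are log-concave \cite{P}, so each $\cB_k$ is log-concave. If $b=\cB(x)$, $\tilde b=\cB(\tilde x)$ and $0<p<1$, then $\cB(px+(1-p)\tilde x)\ge b^p\tilde b^{1-p}$ entrywise. By (a), $\tau(b^p\tilde b^{1-p})\le px_N+(1-p)\tilde x_N$.

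(d) For $\lambda\ge1$, the substitution $y\mapsto\lambda y$ gives $0<\cB_k(\lambda x)\le\lambda^{k+1}\cB_k(x)$. Apply (a).

(e) This is Kingman's variance argument \cite{Ki}. Let $W=T_k-\tau_k$ and $I=(\tau_k-T_{k-1}-E_k)^+$. Then $T_{k-1}+E_k=\tau_k+W-I$, while $WI=0$, $\E W=\mu_k$ and $\E I=b_k$. Hence $\Var T_{k-1}+1\ge\Var T_k+2b_k\mu_k$. Sum over $k$.
\end{proof}

By (b), $\Delta_K\le\Delta_{K+1}\le\Delta_K+1$. For $K\le K_0$ we define
\[
t_K(\lambda)=t(b^{K,\lambda}),\qquad t_K^\pm=t_K(\pm2A)\pm L^{-5},
\]
and for $K>K_0$ we put $t_K^\pm=t_{K_0}^\pm+K-K_0$. Then $t_K^-<t_K<t_K^+$. For $|\lambda|\le2A$, the entries of $b^{K,\lambda}$ lie between $n^{-1/3-o(1)}$ and $C$, so $R_1$ and $\tau_N$ are $O(L)$.

\subsection{The number of balls above a height}

Let the samples arrive at the points of a Poisson process of rate $n$. Let $X_i(u)$ be the height of bin $i$ at time $u$, allowing arbitrary integer initial heights, and let $\bar X(u)$ be the average height. Put
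\[
\pi_a(u)=\frac1n\sum_i(X_i(u)-a)^+,\qquad F_a=\pi_{a-1}-\pi_a=\frac1n\,|\{i:X_i\ge a\}| .
\]
Let $nD(u)$ be the number of retries up to time $u$, and let $nD_a(u)$ count those whose primary allocation had height at least $a$.

A sample at a bin of height at least $a$ increases exactly one of $n\pi_a$ and $nD_a$ by one. Other samples change neither. Therefore, for any strategy and $a\ge1$,
\begin{equation}\label{eq:mart}
\pi_a(u)+D_a(u)=\pi_a(0)+\int_0^uF_a+M_a(u),\qquad \bar X(u)+D(u)=\bar X(0)+u+M_0(u),
\end{equation}
where each $nM_a$ is a compensated counting process of intensity at most $n$. Set $\xi=n^{-0.45}$. By Doob's $L^2$ inequality, the event
\[
\cM=\{|M_a(u)|\le\xi\ \text{ for all }u\le L^2\text{ and }0\le a\le K_0\}
\]
holds with high probability. On $\cM$, any $O(nL)$ initial samples arrive before time $L^2$.

\begin{lem}\label{lem:comp}
Let $Y$ be bounded and measurable on $[\sigma,u^*]$, with $Y(\sigma)\le\varepsilon$. Suppose that $Y(u)-Y(u')\le\int_{u'}^u(\varepsilon-Y)+2\xi$ whenever $u'\le u$. Then $Y\le\varepsilon+2\xi$.
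\end{lem}

\begin{proof}
Given $u$, let $u'$ approach the supremum of $\{v\le u:Y(v)\le\varepsilon\}$ from within this set. The integrand is negative beyond that supremum.
\end{proof}

\section{Single-time maximum load: upper bound}\label{sec:upper}

\begin{prop}\label{prop:upper}
With high probability, uniformly in $K\ge2$, the $K$-budget strategy places at least $nt_K^-$ balls with no height exceeding $K$.
\end{prop}

Suppose that $K>K_0$. After the drift phase and the subtraction, Lemma~\ref{lem:drift} gives $\E(-X_i)^+=O(L^{-10})$ and $\E e^{X_i^+/50}=O(L^5)$. By Markov's inequality, with high probability the stages start from heights satisfying
\begin{equation}\label{eq:init}
\frac1n\sum_i(-X_i(0))^+\le L^{-9},\qquad\frac1n\sum_ie^{X_i(0)^+/50}\le L^6 .
\end{equation}
We may therefore assume that either $K\le K_0$ and all initial heights vanish, or $K=K_0$ and \eqref{eq:init} holds. Our task is to reach average height $t_K^-$ without exceeding $K$.

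Let $b=b^{K,-A}$, with tail sums $R_k$. Let $b'=b^{K,-2A}$, with tail sums $R_k'$. We give stage $k$ its own pool of $\lfloor nb_k\rfloor$ secondary allocations. Write $S_i[k,j]$ for the number of entries equal to $i$ in pools $k,\dots,j$, whether they are used or not.

Put $\gamma_k=\beta(z_k)+A/z_k$. The binomial variable $S_i[k,N]$ has mean at most $\rho(z_k)e^{-A/z_k}=z_ke^{-\gamma_k}$. By \eqref{eq:H},
\begin{equation}\label{eq:chern}
\E\exp\big(\gamma_k(S_i[k,N]-z_k)\big)\le e^{-cA}/n .
\end{equation}
Note that $\gamma_1\le1/50$ when $K=K_0$.

\begin{lem}\label{lem:safe}
With high probability, no height exceeds $K$ by the end of stage $N$.
\end{lem}

\begin{proof}
A bin $i$ can exceed $K$ in three ways.

First, it may accept no primary allocation. Then $X_i(0)+S_i[1,N]\ge z_1$. By \eqref{eq:init} and \eqref{eq:chern}, the expected number of such bins is at most $L^6e^{-cA}$.

Second, its last accepted primary allocation may occur in stage $k$ and bring it to a height below $k$. Then $S_i[k,N]\ge z_k$. For each $k$, the expected number of such bins is at most $e^{-cA}$.

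Third, that allocation may bring it to height exactly $k$. By (S2), at most $L^8nb_k+1$ bins reach height $k$ in this way during stage $k$. When a bin does so, the conditional probability that it appears at least $z_k-1$ times among the unread entries is at most $e^{\gamma_k}e^{-cA}/n$. By \eqref{eq:w}, $b_ke^{\gamma_k}=w_{z_k}e^{\beta(z_k)}\le CL$. The expected number of such bins is thus at most $L^{10}e^{-cA}$.

We conclude by summing over $k$, since $A=(\log L)^2$.
\end{proof}

Let $\sigma_a$ be the time at which stage $a$ begins. Few balls lie above height $a$ at that time.

\begin{lem}\label{lem:over}
With high probability, $\pi_a(\sigma_a)\le R_a-R_a'-K/n$ for all $1\le a\le N$.
\end{lem}

\begin{proof}
Considering the last primary allocation accepted by each bin, we get $\pi_a(\sigma_a)\le O_a$, where
\[
O_a=\frac1n\sum_i\Big[\big(X_i(0)+S_i[1,a-1]-a\big)^++\sum_{k<a}\big(S_i[k,a-1]-(a-k)\big)^+\Big].
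\]
This is a function of at most $nK$ independent pool entries, and changing one entry changes it by at most $K/n$. By the Efron--Stein and Chebyshev inequalities, with high probability $O_a\le\E O_a+\xi$ for all $a$.

Write $z=z_a$. For $k<a$ write $\ell=a-k$ and $S=S_i[k,a-1]$. Then $z_k=z+\ell$ and $\E S\le\ell w_{z+\ell}$. By \eqref{eq:w}, there is a constant $\delta>0$ such that $ew_y\le\frac12e^{-0.9L/y}$ for $y\le\delta L$. Put $\delta'=1/(3(2+1/\delta))<\delta$.

Suppose first that $z>\delta'L$. Since $\E S\le(1-c)\ell$, a Chernoff bound gives $\E(S-\ell)^+\le Ce^{-c\ell}$. By \eqref{eq:init} and Jensen's inequality, $\frac1n\sum_iX_i(0)^+\le C\log L$. Hence $\E O_a\le C\log L$.

Now suppose that $z\le\delta'L$. If $z+\ell\le\delta L$, then
\[
\E(S-\ell)^+\le\E\binom S{\ell+1}\le(ew_{z+\ell})^{\ell+1}\le2^{-\ell}e^{-1.35L/z},
\]
because $(\ell+1)/(z+\ell)\ge2/(z+1)\ge1.5/z$. If $z+\ell>\delta L$, then $c\le\gamma_k\le2+1/\delta$, and \eqref{eq:chern} gives
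\[
\E(S-\ell)^+\le\gamma_k^{-1}e^{\gamma_kz}\,\E e^{\gamma_k(S-z_k)}\le Cn^{-2/3}.
\]
It remains to bound the first term of $O_a$. For zero initial heights it is at most the term $k=1$, and it vanishes if $a=1$. Otherwise $z_1=K_0+1>\delta L$, and the last estimate together with \eqref{eq:init} bounds its average by $CL^6n^{-2/3}$. Altogether, $\E O_a\le2e^{-1.35L/z}+\xi$.

On the other hand, the $w_y$ with $z/2\le y\le z$ sum to at least $\rho(z)/2$, since $\rho(y)/y$ increases. Hence
\[
R_a-R_a'=\sum_{y=3}^zw_ye^{-A/y}(1-e^{-A/y})\ge c\min\{z,A\}\,e^{-(L+2A)/z}.
\]
For $z>\delta'L$ this is at least $cA$, which is much larger than $\log L$. For $3\le z\le\delta'L$ it is much larger than both $e^{-1.35L/z}$ and $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
We work on $\cM$ and the events of the two lemmas. On these events the stages use $O(nL)$ samples.

Let $nQ(u)$ be the number of retries still allowed by (S1) in the current and later stages. For the analysis only, when stage $k$ ends by (S2) we pause the samples for time $L^{-8}$. During the pause we let the unused budget of that stage decrease linearly to zero. Then $Q$ decreases at rate at most $L^8b_k\le F_k$. From now on $u$ includes the pauses, and a stage ends after its pause. Let $u^*$ be the end of stage $N$. Thus $Q(\sigma_a)\ge R_a-K/n$ and $Q(u^*)=0$.

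Put $U_a=\pi_a-Q$. After time $\sigma_a$, every retry is made at a bin of height at least $a$, and $F_k\le F_a$ for the current stage $k$. So \eqref{eq:mart} gives
\begin{equation}\label{eq:sub}
U_a(u)-U_a(u')\le\int_{u'}^u(U_{a-1}-U_a)+2\xi\qquad(\sigma_a\le u'\le u\le u^*).
\end{equation}
Let $s(u)=u+\bar X(0)-Q(0)+L^{-9}$. By \eqref{eq:init}, $\pi_0\le\bar X+L^{-9}$ at all times. Hence \eqref{eq:mart} also gives $U_0(u)\le s(u)+\xi$.

Let $V_a$ and $s_a$ be associated with $b'$. We claim that
\[
U_a(u)\le V_a(s(u))+(2a+1)\xi\qquad(\sigma_a\le u\le u^*),
\]
where $\sigma_0=0$. We have just shown this for $a=0$. For $a\ge1$, Lemma~\ref{lem:over} gives $U_a(\sigma_a)\le-R_a'\le V_a(s(\sigma_a))$. Also $V_a'\ge V_{a-1}-V_a$ by \eqref{eq:V}. By \eqref{eq:sub} and the induction hypothesis, Lemma~\ref{lem:comp} applies to $Y=U_a-V_a\circ s$ with $\varepsilon=(2a-1)\xi$. This proves the claim.

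Since $U_N(u^*)\ge0$, we obtain $V_N(s(u^*))\ge-2K\xi$. By convexity,
\[
V_N(s)\le-b_N'\min\{1,(s_N-s)/L^2\}\qquad(s\le s_N),
\]
and $b_N'\ge n^{-1/3-o(1)}$. Hence $s(u^*)\ge t(b')-n^{-1/10}$. The pauses last at most $KL^{-8}$ in total, and $D(u^*)\le Q(0)$. So \eqref{eq:mart} yields $\bar X(u^*)\ge s(u^*)-O(L^{-7})\ge t_K^-$.
\end{proof}

\section{Single-time maximum load: lower bound}\label{sec:lower}

\begin{prop}\label{prop:lower}
Let $K\ge2$ and $m>nt_K^+$. Under any two-thinning strategy, with high probability some height exceeds $K$ after $m$ balls.
\end{prop}

If $K>K_0$, we condition on the first $n(K-K_0)$ balls and subtract $K-K_0$ from all heights. It therefore suffices to treat $K\le K_0$, with arbitrary integer initial heights of average zero.

Let $b=b^{K,2A}$, with the associated $R_a$, $V_a$ and $s_a$. Put $\eta_a=b_aL^{-5}$. In this section $\sigma_a$ denotes the first time at which $F_a\ge\eta_a$.

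\begin{lem}\label{lem:budget}
With high probability, the following holds for every $1\le a\le N$. If more than $n(R_a-b_aL^{-2})$ secondary allocations are used after time $\sigma_a$, then they cause some height to exceed $K$.
\end{lem}

\begin{proof}
Let $z=z_a$ and $r=\rho(z)e^{A/z}$. Since $R_a\ge\rho(z)e^{2A/z}$, we have $r\le R_ae^{-A/z}\le R_a-b_aL^{-2}$. Also $\eta_a\ge L^{-5}r/z$ by \eqref{eq:w}. Stirling's formula and \eqref{eq:H} give
\[
n\eta_a\,\P(\poss(r)=z-1)\ge nL^{-5}\,\P(\poss(r)=z)\ge\frac{nL^{-5}e^{-H(z,r)}}{e\sqrt z}\ge L .
\]
At time $\sigma_a$, at least $n\eta_a$ bins have height at least $a$. By Poisson approximation, with probability at least $1-2e^{-L}$ one of them appears $z-1=K+1-a$ or more times among the next $\lceil nr\rceil$ pool entries. Take a union bound over $a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $m_1=\lceil n(t(b)+L^{-6})\rceil$, and let $u^*$ be the time at which ball $m_1$ is placed. We work on $\cM$ and the event of Lemma~\ref{lem:budget}. We also suppose that no height exceeds $K$ at time $u^*$, since otherwise we are done. For $u\le u^*$ put
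\[
Q(u)=D(u^*)-D(u),\qquad U_a=\pi_a-Q,\qquad s(u)=u-D(u^*).
\]
These quantities depend on the future, but the rest of the comparison is pathwise. Lemma~\ref{lem:budget} gives
\begin{equation}\label{eq:Q}
Q(u)\le R_a-b_aL^{-2}\qquad(\sigma_a\le u\le u^*).
\end{equation}
Since $D-D_a$ is nondecreasing, \eqref{eq:mart} gives, for $a\ge1$ and $u'\le u$,
\begin{equation}\label{eq:super}
U_a(u)-U_a(u')\ge\int_{u'}^u(U_{a-1}-U_a)-2\xi .
\end{equation}
Note also that $|s(u^*)-m_1/n|\le\xi$, so $s(u)+R_1\le L^2$ throughout.

We claim that for $0\le a\le N$,
\begin{equation}\label{eq:claim}
U_a(u)\ge V_a(s(u))-(2a+1)\xi\qquad\text{whenever }u\le u^*\text{ and }s(u)\ge s_a .
\end{equation}
For $a=0$ this follows from $\pi_0\ge\bar X$ and \eqref{eq:mart}. Let $a\ge1$ and assume the claim for $a-1$. Put $Y=V_a\circ s-U_a$ and $\varepsilon=(2a-1)\xi$.

\textbf{Before time $\sigma_a$.} We first show that
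\begin{equation}\label{eq:early}
F_a(u)\le2\eta_a\quad\text{and}\quad V_a(s(u))+R_a>b_aL^{-2}\qquad\Longrightarrow\qquad Y(u)\le\varepsilon .
\end{equation}
The second condition forces $s=s(u)>s_{a-1}$. By \eqref{eq:V} and convexity,
\[
V_{a-1}(s)-V_a(s)=V_a'(s)\ge\frac{V_a(s)+R_a}{s-s_{a-1}}\ge b_aL^{-4}\ge F_a(u).
\]
Hence $U_a=U_{a-1}-F_a\ge V_{a-1}(s)-\varepsilon-F_a\ge V_a(s)-\varepsilon$, which proves \eqref{eq:early}. If $s(u)\ge s_a$, then $V_a(s(u))+R_a\ge b_a$. So \eqref{eq:claim} holds for $u<\sigma_a$.

\textbf{At time $\sigma_a$.} Suppose that $\sigma_a\le u^*$, and write $s=s(\sigma_a)$. We show that $Y(\sigma_a)\le\varepsilon$.
\begin{itemize}
\item If $\sigma_a=0$, then $s=-Q(0)\ge-R_a$. So $U_a(0)\ge s=\max\{s,-R_a\}\ge V_a(s)$.
\item If $V_a(s)+R_a\le b_aL^{-2}$, then $U_a\ge-Q\ge V_a(s)$ by \eqref{eq:Q}.
\item Otherwise $F_a(\sigma_a)\le\eta_a+1/n\le2\eta_a$, and \eqref{eq:early} applies.
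\end{itemize}

\textbf{After time $\sigma_a$.} Here $U_{a-1}\ge-Q\ge-R_a$ by \eqref{eq:Q}. The induction hypothesis applies whenever $V_{a-1}(s(u))>-R_a$, because then $s(u)>s_{a-1}$. Thus
\[
U_{a-1}(u)\ge\max\{V_{a-1}(s(u)),-R_a\}-\varepsilon .
\]
By \eqref{eq:V} and \eqref{eq:super}, Lemma~\ref{lem:comp} applies to $Y$ on $[\sigma_a,u^*]$. This completes the proof of \eqref{eq:claim}.

We have $s(u^*)\ge s_N+L^{-6}/2$. By convexity, $V_N(s)\ge b_N(s-s_N)/L^2$ for $s\ge s_N$. Since $Q(u^*)=0$ and no height exceeds $K$,
\[
F_K(u^*)=\pi_{K-1}(u^*)\ge\tfrac12b_NL^{-8}-2K\xi\ge n^{-0.4}.
\]
So with high probability, after $m_1$ balls either some height exceeds $K$, or at least $n^{0.6}$ bins have height $K$. In the latter case, each further ball lands in one of these bins with conditional probability at least $n^{-0.8}$, whatever the strategy does. As $m-m_1\ge n^{0.9}$, one of them does so with high probability.
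\end{proof}

\section{Asymptotics of the thresholds}\label{sec:asym}

\begin{prop}\label{prop:asym}
If $K/\sqrt L\to\infty$, then $\Delta_K=\Phi(K)+o(\sqrt L)$. Consequently, $\Delta_K\le\Delta_{K_0}\le C\sqrt L\log L$ for every $K$.
\end{prop}

\subsection{Case 1: \texorpdfstring{$K\le Z$}{K at most Z}}

We index the recursion for $b^{K-1,0}$ by $z$:
\[
P_K(s)=s^+,\qquad P_{z-1}=(\cE P_z-w_z)^+\quad(3\le z\le K),\qquad\tau=\max\{s:P_2(s)=0\}.
\]
Then $t_{K-1}=\tau-\rho(K)$, and $\rho(K)\le Ze^{-L/Z}=o(\sqrt L)$. Since $|\Delta_K-\Delta_{K-1}|\le1$, it suffices to estimate $K-\tau$.

Let $v=1-\theta$. This function is increasing and concave, with $v(x)\le\sqrt{2x}$, and $v(x)\sim\sqrt{2x}$ as $x\to0$. Put
\[
q=\sqrt{1-K/Z},\qquad z_*=\frac K{1+q},\qquad x(z)=\frac L{\min\{z,z_*\}^2},\qquad\psi(z)=\frac{\log L}2+\int_z^Kx .
\]
From $1/Z=(1-q)/z_*$ we get $\psi(z_*)=L/z_*$. Thus $\psi(z)=L/z$ for $z\le z_*$, and $\psi(z)\le L/z$ everywhere by convexity.

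We will show that $K-\tau=I+o(\sqrt L)$, where $I=\int_0^Kv(x(z))\,dz$. This is enough. Indeed, with $v_*=v(L/z_*^2)\sim\sqrt{2L}/z_*$, integration by parts gives
\[
I=Kv_*+\int_0^{1-v_*}\sqrt{\frac L{h(y)}}\,dy=\sqrt{2L}\Big(1+q+\log\frac1{v_*}-\kappa+o(1)\Big)=\Phi(K)+o(\sqrt L).
\]

\textbf{Lower bound on $K-\tau$.} Let $B(z)=Ke^{-\psi(z)}\ge\rho(z)$, and note that $B(K)=o(\sqrt L)$. For $z'<z$,
\begin{equation}\label{eq:block}
P_{z'}(s)\ge\E P_z(s-\Gamma_{z-z'})-B(z).
\end{equation}
Set $p_i=\sqrt{L/K}+i$ and $y_i=\lfloor L/p_i^2\rfloor$, so that $y_0=K$ and $p_0\to\infty$. Let $j$ be the first index with $y_j\le\sqrt L/\log L$. Put $\ell_i=y_i-y_{i+1}$ and $d_i=\psi(y_i)-\psi(y_{i-1})$. For $i\le j$ we have $p_i\le L^{1/4+o(1)}$, and hence
\[
\ell_i=\big(2+O(p_i^{-1/2})\big)L/p_i^3 .
\]
For $1\le i\le j$ it follows that $d_i\ge p_i$, and that $x$ varies by a factor $1+O(p_i^{-1/2})$ on $[y_{i+1},y_{i-1}]$.

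For $1\le i<j$, define $\theta_i\in(0,1)$ by $\ell_ih(\theta_i)=d_i-2\sqrt{d_i}$. By \eqref{eq:gamma}, $\P(\Gamma_{\ell_i}\le\ell_i\theta_i)\ge2e^{-d_i}$. Let $u_1=\ell_0+2B(K)$ and $u_{i+1}=u_i+\ell_i\theta_i$. We claim that
\[
P_{y_i}(u_i)\ge B(y_{i-1})\qquad(1\le i\le j).
\]
For $i=1$ this follows from \eqref{eq:block} and Jensen's inequality. For the induction step, \eqref{eq:block} gives $P_{y_{i+1}}(u_{i+1})\ge2e^{-d_i}B(y_{i-1})-B(y_i)=B(y_i)$. One more application, with Markov's inequality, gives $P_2(u_j+2y_j)\ge B(y_{j-1})/2-B(y_j)>0$. Therefore
\[
K-\tau\ge\sum_{i=1}^{j-1}\ell_i(1-\theta_i)-o(\sqrt L).
\]

On $[y_{i+1},y_i]$ we have $h(\theta_i)\ge(1-Cp_i^{-1/2})x(z)$. By the concavity of $v$,
\[
\ell_i(1-\theta_i)\ge(1-Cp_i^{-1/2})\int_{y_{i+1}}^{y_i}v(x(z))\,dz .
\]
The integral is at most $C\sqrt L/p_i$, also for $i=0$. The relative errors thus cost at most $C\sqrt L\sum_ip_i^{-3/2}=o(\sqrt L)$. The omitted intervals $[y_1,K]$ and $[0,y_j]$ also contribute $o(\sqrt L)$ to $I$. Hence $K-\tau\ge I-o(\sqrt L)$.

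\textbf{Upper bound on $K-\tau$.} Let $\nu(z)=\theta(x(z))/v(x(z))$. This function is nondecreasing, tends to $0$ as $z\to0$, and equals a constant $\nu_*\sim z_*/\sqrt{2L}=o(\sqrt L)$ for $z\ge z_*$. For $z<z_*$, writing $y=\theta(x(z))$, we compute
\[
\nu'(z)=\frac{2y\,h(y)^{3/2}}{(1-y)^3\sqrt L}\le\frac C{\sqrt L}.
\]
Put $\nu_z=\nu(z)$ for $z\ge3$, $\nu_2=0$, and $\delta_z=\nu_z-\nu_{z-1}\le C/\sqrt L$.

We propagate a bound of the form $P_z(s)\le e^{(s-\alpha)/\nu_z}$. For $z=K$ it holds with $\alpha=-\nu_*\log\nu_*$. Applying $\cE$ adds $\nu_z\log(1+1/\nu_z)$ to $\alpha$. If $\delta_z=0$, we ignore the subtraction of $w_z$. If $\delta_z>0$ and $z>3$, put $p=\nu_{z-1}/\nu_z$ and $\omega=w_z/(1-p)=w_z\nu_z/\delta_z$. The inequality $Y\le1-p+Y^{1/p}$, applied to $Y=e^{(s-\alpha)/\nu_z}/\omega$, gives
\[
e^{(s-\alpha)/\nu_z}-w_z\le\exp\Big(\frac{s-\alpha-\delta_z\log\omega}{\nu_{z-1}}\Big).
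\]
So the subtraction adds $\delta_z\log\omega$ to $\alpha$. In the last step, $z=3$, we have $\omega=w_3$, and $P_2$ vanishes for $s\le\alpha+\delta_3\log\omega$. With $\chi(\nu)=1-\nu\log(1+1/\nu)$ and $\sum_z\delta_z=\nu_*$, we conclude that
\begin{equation}\label{eq:dual}
K-\tau\le2+\sum_{z=3}^K\chi(\nu_z)+\sum_{z:\,\delta_z>0}\delta_z\log\frac{\delta_z\nu_*}{w_z\nu_z}.
\end{equation}

The function $\chi$ is positive and decreasing, so the first sum is at most $\int_0^K\chi(\nu(z))\,dz$. For the second sum, note that
\[
\sum_z\delta_z\log\frac{\nu_*}{\nu_z}\le\int_0^{\nu_*}\log\frac{\nu_*}y\,dy=\nu_* .
\]
If $\delta_z>0$, then $z<z_*+1$, so $L/z\le\psi(z)+1$. By \eqref{eq:w},
\[
\log\frac{\delta_z}{w_z}\le\frac Lz-\frac{\log L}2+C\le\int_z^Kx+C .
\]
The second sum is therefore at most $\int_0^K\nu(z)x(z)\,dz+C\nu_*$. Finally, for $\nu=y/(1-y)$ we have the identity $\chi(\nu)+\nu h(y)=1-y$. Hence the right-hand side of \eqref{eq:dual} is at most $I+o(\sqrt L)$.

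\subsection{Case 2: \texorpdfstring{$K>Z$}{K greater than Z}}

Let $K'=\lfloor Z\rfloor$. We have $\Delta_{K'}\le\Delta_K\le\Delta_{K_0}$, and $\Delta_{K'}=\Phi(Z)+o(\sqrt L)$ by Case~1. It remains to bound $\Delta_{K_0}$ from above. Put $\varepsilon=(\log L)^{-1/2}$ and $b=b^{K_0,0}$.

There are at least $\varepsilon Z/2$ indices $k$ for which $K''=K_0-k$ lies in $[(1+\varepsilon)Z,(1+2\varepsilon)Z]$. For each of them, \eqref{eq:w} gives $b_k\ge cL^{-1/2}e^{\sqrt{\log L}/4}$. By Lemma~\ref{lem:rec}(e), one of them has
\[
\mu_k\le C(\log L)^{3/2}e^{-\sqrt{\log L}/4}\sqrt L=o(\sqrt L).
\]
Lemma~\ref{lem:rec}(b) gives $\Delta_{K_0}\le\mu_k+\Delta_{K''}$.

To bound $\Delta_{K''}$, we replace $w_z$ by zero for $z>K'$, as Lemma~\ref{lem:rec}(a) permits. We then repeat the proof of \eqref{eq:dual} with the parameters belonging to $K'$. The only change is that there are $K''+1-K'=O(\varepsilon Z)$ additional applications of $\cE$ at the start. Each adds $\chi(\nu_*)\le1/(2\nu_*)\le C\sqrt L/Z$ to the bound. Hence $\Delta_{K''}\le\Phi(K')+o(\sqrt L)$, and Proposition~\ref{prop:asym} is proved. \qed

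\section{Concentration on two values}\label{sec:sep}

\begin{prop}\label{prop:sep}
For every $K\ge2$ we have $t_K^+-t_K^-\le L^{-1/5}$. If $t_K^+\ge1/L$, then
\begin{equation}\label{eq:sep}
t_{K+1}^--t_K^+\ge L^{1/20}(t_K^+-t_K^-).
\end{equation}
\end{prop}

\begin{proof}
For the first claim we may assume that $K\le K_0$. Let $r(\lambda)$ be the sum of the entries of $b^{K,\lambda}$. By Lemma~\ref{lem:rec}(c), the function $G(\lambda)=\tau(b^{K,\lambda})=t_K(\lambda)+r(\lambda)$ is convex. For $\lambda\le L/2$, \eqref{eq:w} gives
\[
r''(\lambda)\le\sum_{z=3}^{K+1}z^{-2}(2+L/z)e^{-L/(2z)}\le CK/L^2\le C/L .
\]
So $t_K(\lambda)+C\lambda^2/L$ is convex in this range. Take $\Lambda=L^{3/4}$. Since $t_K(\Lambda)\le K$ and $t_K(2A)\ge K-\Delta_K$, Proposition~\ref{prop:asym} gives
\[
\frac{t_K(2A)-t_K(-2A)}{4A}\le\frac{\Delta_K+C\Lambda^2/L}{\Lambda-2A}\le CL^{-1/4}\log L .
\]
This proves the first claim. It also proves \eqref{eq:sep} for $K\ge K_0$, where $t_{K+1}^-=t_K^-+1$.

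Now let $K<K_0$. Deleting the last entry of $b^{K+1,\lambda}$ does not increase $t$, by Lemma~\ref{lem:rec}(b). Together with \eqref{eq:w} and Lemma~\ref{lem:rec}(a), this shows that for $\lambda\le0$,
\begin{equation}\label{eq:shift}
t_{K+1}(\lambda)\ge t(\tilde b),\qquad\text{where }\tilde b_k=b_k^{K,\lambda}e^{L/(4z_k^2)}.
\end{equation}

\textbf{Case 1: $K\le L^{0.6}$.} Take $\Lambda=L^{1/3}$. By \eqref{eq:shift}, $t_{K+1}(-2A)\ge t_K(\Lambda)$. By \eqref{eq:w}, $r(\Lambda)\le L^{-10}$. Put $d=G(\Lambda)-G(2A)$. Convexity gives
\[
d\ge\frac{\Lambda-2A}{4A}\big(G(2A)-G(-2A)\big)\ge L^{1/4}\big(t_K(2A)-t_K(-2A)\big).
\]
Since $G(2A)\ge1/(2L)$, parts (a) and (d) of Lemma~\ref{lem:rec} give
\[
d\ge G(2A)\,\frac{\Lambda-2A}{K(K+1)}\ge L^{-2}.
\]
Hence $t_{K+1}^--t_K^+\ge d/2$ and $t_K^+-t_K^-\le2dL^{-1/4}$, which implies \eqref{eq:sep}.

\textbf{Case 2: $K>L^{0.6}$.} Let $J=\lceil L^{0.55}\rceil$. The last $J$ entries of $b^{K,0}$ sum to $\rho(J+2)\le L^{-10}$. Let $g(y)$ be the value of $\tau$ after these entries are multiplied by $e^y$. Then $g$ is convex and $g(0)=K-\Delta_K+r(0)$.

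Let $b''$ consist of these $J$ entries multiplied by $e^{-J}$. For the recursion associated with $b''$, \eqref{eq:gamma} gives
\[
\Pi_J(1+J/2)\ge\P(\Gamma_J\le J/2)-e^{-J}>0 .
\]
So $t(b'')\le1+J/2$, and Lemma~\ref{lem:rec}(b) yields $g(-J)\le K-J/2+r(0)$. Since $\Delta_K=o(J)$, we get $g(0)-g(-J)\ge J/3$. By convexity, $g(y)-g(0)\ge y/3$ for all $y\ge0$.

Take $y=L^{-1/10}/5$, which is at most $L/(4(J+2)^2)$. Then \eqref{eq:shift} gives
\[
t_{K+1}-t_K\ge g(y)-g(0)-L^{-10}\ge L^{-1/10}/16 .
\]
By the first claim, $t_{K+1}^--t_K^+\ge L^{-1/10}/16-2L^{-1/5}\ge L^{1/20-1/5}$. This gives \eqref{eq:sep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Define
\[
K^+=\min\{K\ge2:nt_K^-\ge m\},\qquad K^-=\min\{K\ge2:nt_K^+\ge m\}.
\]
Clearly $K^-\le K_n(m)\le K^+$. Since $t_{K^-}^+\ge m/n\ge1/L$, inequality \eqref{eq:sep} gives $t_{K^-+1}^-\ge m/n$. Thus $K^+\le K^-+1$.

Part~1 is Proposition~\ref{prop:upper} for $K=K^+$. When $K=2$, the time $\tau_1$ solves $\tau_1-1+e^{-\tau_1}=n^{-1/3+o(1)}$, so $t_2^+<1/L$. Hence $K^-\ge3$, and part~2 is Proposition~\ref{prop:lower} for $K=K^--1$.

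If $K^-\ne K^+$, then $m/n$ lies in an interval $(t_K^-,t_K^+]$ with $t_K^+\ge1/L$. By Proposition~\ref{prop:sep}, each such interval has length at most $L^{-1/5}$ and is followed by a gap at least $L^{1/20}$ times as long. Within any unit interval there are $O(L)$ of them, of total length at most $L^{-1/20}+L^{-1/5}$. This proves part~3.

Finally, $t_K^+<K_0$ for $K\le K_0$, by Lemma~\ref{lem:rec}(b). So for $m\ge nK_0$ we have $K^\pm=\lceil m/n+K_0-t_{K_0}^\mp\rceil$, and part~4 follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Let $K=K_n(m)$. From $t_{K-1}<m/n\le t_K$ we get $\Delta_K\le K-m/n\le\Delta_K+1$. In particular $K/\sqrt L\to\infty$, so Proposition~\ref{prop:asym} gives $K-m/n=\Phi(K)+o(\sqrt L)$. This is $o(K)$. Thus $K\sim m/n$, and $\Phi(K)=\Phi(m/n)+o(\sqrt L)$. It remains to note that $|K^\pm-K|\le1$. For $m/n\ge Z$ we have $q=0$, which gives the displayed formula.
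\end{proof}

\begin{rmk}\label{rmk:two}
The exceptional values of $m$ in Theorem~\ref{thm:exact} are unavoidable. Let $p_K(m)$ be the largest probability, over all strategies, that no height exceeds $K$ after $m\ge n/L$ balls. Under any strategy, the probability that at this time no height exceeds $K$ and $2n^{0.9}$ or more bins have height $K$ is $o(1)$. Indeed, on this event each of the last $\lfloor n^{0.9}\rfloor$ balls avoided a set of at least $n^{0.9}$ full bins. Accepting one more ball therefore shows that $p_K(m+1)\ge p_K(m)-o(1)$. By Propositions~\ref{prop:upper} and~\ref{prop:lower}, for every $K$ with $t_K^-\ge2/L$ there is an $m$ with $p_K(m)=\frac12+o(1)$.
\end{rmk}

\end{document}
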